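\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Isomorphism of Beta-Splitting Trees]{Isomorphism and Phase Transitions in Random Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ona and Flajolet estimated the probability that two uniform phylogenetic trees are isomorphic. We solve the same problem, up to a bounded factor, for any number~$k$ of trees and for every model in Aldous's beta-splitting family, $\beta>-2$. We obtain an asymptotic equivalent whenever $k(\beta+1)\le20$. The uniform model, $\beta=-3/2$, turns out to lie at a phase transition. Below it, the exponential decay carries a stretched exponential correction. Above it, the correction is of polynomial size, with a second transition at $\beta=-1$. The proofs combine a convolution recurrence, a comparison principle, Fourier analysis, and a coupling.
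\end{abstract}
\maketitle

\section{Introduction}

When a group of species divides into two lineages, these are seldom of the same size, and models of evolution disagree on how uneven the division should be. Aldous~\cite{Al96} placed the usual models on a single scale. Fix $\beta>-2$, write $a=\beta+1$, and set
\[
w_n=\frac{\Gamma(n+a)}{\Gamma(1+a)\,n!},\qquad
\lambda_n=\frac1{w_n}\sum_{i=1}^{n-1}w_iw_{n-i}.
\]
A \emph{beta-splitting tree} with $n\ge2$ leaves has $i$ leaves in its first root subtree with probability $w_iw_{n-i}/(\lambda_nw_n)$. The two subtrees are then built independently by the same rule. Forgetting the order of children gives the \emph{shape} of the tree, an element of the set $\mathcal U_n$ of unlabeled non-plane binary trees with $n$ leaves. Two trees are \emph{isomorphic} when they have the same shape.

The value $\beta=-3/2$ gives the shape of a uniform leaf-labeled tree, and $\beta=0$ is the Yule model. The value $\beta=-1$ has been proposed as a better match for actual phylogenies~\cite{Al01}. The family as a whole is that of the consistent binary fragmentation trees of Gibbs type~\cite{MPW}.

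\begin{quote}\em
{\bf Question.} Given $\beta>-2$ and an integer $k\ge2$, how likely are $k$ independent beta-splitting trees with $n$ leaves to be all isomorphic?
\end{quote}

\noindent
Call this probability $p_n$. For instance, the balanced shape with four leaves has probability $(3\beta+6)/(7\beta+18)$. For two trees, $p_4$ is thus $17/25$ in the uniform model and $5/9$ in the Yule model.

For $\beta=-3/2$ and $k=2$, B\'ona and Flajolet~\cite{BF} found a complete asymptotic expansion of $p_n$, with first term of order $n^{3/2}b^{-n}$. Olsson~\cite{Ol} obtained the same form for rooted labeled trees. He also proved exponential decay for Galton--Watson trees of bounded degree, and subexponential decay for plane trees. Chern, Fern\'andez-Camacho, Hwang, and Mart\'\i nez~\cite{CFHM} studied the \emph{equality} of random search trees. Their binary models are ordered versions of ours with $\beta$ a nonnegative integer; symmetries then play no role, and the generating function solves a differential equation. Disanto and Wiehe~\cite{DW} considered the equality of ranked Yule trees. To our knowledge, the asymptotics of $p_n$ has not been determined for any $\beta\ne-3/2$.

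For two trees the answer is as follows, with $b=b(\beta)>1$.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l}
-2<\beta<-3/2 & b^np_n\sim A\,n^{-2\beta}\exp(-Kn^{\beta+2})\qquad(A,K>0)\\
\beta=-3/2 & b^np_n\sim 3.17508\ldots\cdot n^{3/2}\qquad\hbox{(from \cite{BF})}\\
-3/2<\beta<-1 & b^np_n\sim 2\,|\Gamma(\beta+1)|\,n^{-\beta}\\
\beta=-1 & b^np_n\sim 2\,n\log n\\
-1<\beta\le9 & b^np_n\sim \frac2a\binom{4a}{2a}\binom{2a}{a}^{-2}\,n\\
\beta>9 & b^np_n\asymp n
\end{array}
\]
Here $\binom{2x}x=\Gamma(1+2x)/\Gamma(1+x)^2$, and $\asymp$ means that the ratio stays between two positive constants. In the Yule model, $p_n\sim3n\,b^{-n}$.

Section~\ref{rec-sec} derives a recurrence and shows that symmetries contribute an exponentially small term to it. Section~\ref{bal-sec} treats $\beta>-3/2$ and leads to Theorem~\ref{thm1}. Section~\ref{unb-sec} treats $\beta<-3/2$ and leads to Theorem~\ref{thm2}. Section~\ref{end-sec} returns to the uniform model and says what remains open. Throughout, $c$ and $C$ denote positive constants that may depend on $\beta,k$ and may change from line to line.

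\section{Shapes: a Convolution Recurrence}\label{rec-sec}

\subsection{Weights}
Squaring $\sum_{n\ge1} w_nz^n=((1-z)^{-a}-1)/a$ shows that $\lambda_n=\lambda(n)$ for $n\ge2$, where
\begin{equation}\label{lam}
\lambda(x)=\frac2a\left(\frac{\Gamma(1+a)\,\Gamma(x+2a)}{\Gamma(1+2a)\,\Gamma(x+a)}-1\right).
\end{equation}
For $a=0$ this reads $\lambda(x)=2(\psi(x)-\psi(1))$, with $\psi=\Gamma'/\Gamma$, and for $a=-1/2$ it reads $\lambda(x)=4$. Put $\Lambda_n=\lambda_n^k$, so that $\Lambda_1=0$. If $a\ge0$, then $\Lambda_n$ increases to infinity and $\Lambda_{2n}=O(\Lambda_n)$. If $a<0$, then $\Lambda_n$ tends to $\Lambda_\infty=(2/|a|)^k$.

Let $\PP(T)$ be the probability of the shape $T\in\mathcal U_n$, so that $p_n=\sum_T\PP(T)^k$. H\"older's inequality gives $p_n\ge|\mathcal U_n|^{1-k}\ge4^{-(k-1)n}$. Hence the radius of convergence $b$ of $\sum p_nz^n$ lies in $[1,4^{k-1}]$. Define the \emph{weight} of $T\in\mathcal U_n$ as $y(T)=(2w_n\PP(T))^kb^n$, and let
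\begin{equation}\label{fdef}
f_n=\frac12\sum_{T\in\mathcal U_n}y(T)=2^{k-1}w_n^k\,b^np_n,\qquad
M_n=\max_{T\in\mathcal U_n}y(T)\le2f_n.
\end{equation}
Since $w_n\sim n^\beta/\Gamma(1+a)$, \emph{the series $\sum f_nz^n$ has radius of convergence~$1$.}

\begin{lemma}\label{rec-lem}
One has
\begin{equation}\label{rec}
\Lambda_nf_n=\sum_{i+j=n}f_if_j-d_n,
\end{equation}
where $d_n=0$ for odd $n$, and $0\le d_{2j}\le\frac12(1-2^{1-k})M_jf_j\le(1-2^{1-k})f_j^2$.
\end{lemma}

\begin{proof}
A shape of size $n$ with root subtrees $T_1\ne T_2$ has weight $y(T_1)y(T_2)/\Lambda_n$. If $T_1=T_2$, there is an additional factor $2^{-k}$. Summing over unordered pairs gives~\eqref{rec}, with $d_{2j}=\frac14(1-2^{1-k})\sum_{T\in\mathcal U_j}y(T)^2$.
\end{proof}

\subsection{Partial sums}
The radius of convergence already constrains the sums $S_n=f_1+\dots+f_n$.

\begin{lemma}\label{sum-lem}
If $a\ge0$, then $S_n\asymp\Lambda_n$. If $a<0$, then $2S_n\to\Lambda_\infty$.
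\end{lemma}

\begin{proof}
$(i)$ \emph{Upper bounds.} For $n\ge2$ let $\Lambda_n^*=\max_{j\le n}\Lambda_j$, and choose $C$ with $\Lambda^*_{2n}\le C\Lambda^*_n$. Lemma~\ref{rec-lem} gives $S_{2n}\ge2^{1-k}S_n^2/\Lambda^*_{2n}$. Thus $s_n=2^{1-k}C^{-2}S_n/\Lambda_n^*$ satisfies $s_{2n}\ge s_n^2$. A value $s_n>1$ would force exponential growth along the indices $2^jn$, so $S_n=O(\Lambda_n)$.

Let $a<0$, and suppose that $2S_N>\Lambda_\infty$ for some $N$. For some $r>1$ and all large $n$, we then have $2\sum_{i\le N}f_ir^{-i}\ge\Lambda_n$. Since $\Lambda_nf_n\ge2\sum_{i\le N}f_if_{n-i}$ for $n>2N$, induction gives $f_n\ge cr^n$, which is impossible.

$(ii)$ \emph{Lower bounds.} With $B_N=\sum_{i,j\le N<i+j}f_if_j$, we claim that
\begin{equation}\label{crit}
\inf_{n>N}\Lambda_n\le2S_N+2\sqrt{B_N}.
\end{equation}
If this fails, it still fails after each $f_n$ is replaced by $f_nr^n$, for some $r>1$. Make this replacement, and let $X_j=\sum_{N<n\le j}f_n$. Then
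\[
X_{j+1}\inf_{n>N}\Lambda_n\le B_N+2S_NX_j+X_j^2 .
\]
By induction, $X_j\le\sqrt{B_N}$ for all $j$, so the original series converges at $r>1$. This contradiction proves~\eqref{crit}. For $a\ge0$, conclude with $B_N\le S_N^2$. For $a<0$, part~$(i)$ shows that $\sum f_n<\infty$, whence $B_N\to0$.
\end{proof}

\subsection{The heaviest shape}
In~\cite{BF}, the symmetry term is controlled by a numerical bound on the radius of convergence. We need an argument that works for all $\beta$ and $k$.

\begin{lemma}\label{max-lem}
One has $M_n=O(e^{-cn})$ and $d_n=O(e^{-cn})$. Moreover, $b>1$.
\end{lemma}

\begin{proof}
For each $n\ge2$, let $i\le j$ be the sizes of the root subtrees of a heaviest shape, so that $M_n\le M_iM_j/\Lambda_n$.

$(i)$ \emph{A superadditive quantity.} Delete the three heaviest shapes from $\mathcal U_n$, and write the weight that remains as $R_nM_n$. We show that
\begin{equation}\label{super}
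R_n\ge R_i+R_j.
\end{equation}
The remaining weight can only decrease if we start from a subfamily of $\mathcal U_n$. List the weights in $\mathcal U_i$ as $y_1\ge y_2\ge\cdots$, and those in $\mathcal U_j$ as $y'_1\ge y'_2\ge\cdots$, padded with zeros. We omit the common factor $1/\Lambda_n$.

If $i\ne j$, the maximum is $y_1y_1'$, and the subfamily with weights $y_sy_1'$ and $y_1y'_s$ gives~\eqref{super}. If $i=j$ and the maximum is $2^{-k}y_1^2$, the subfamily $2^{-k}y_1^2\ge y_1y_2\ge y_1y_3\ge\cdots$ gives $R_n\ge2^kR_i$. Otherwise $i=j$ and the maximum is $y_1y_2$. We then use $y_1y_s$ for $s\ge2$ and $y_2y_s$ for $s\ge3$. What remains of these is
\[
\min(y_1y_4,y_2y_3)+y_1\sum_{s\ge5}y_s+y_2\sum_{s\ge4}y_s\ \ge\ 2y_2\sum_{s\ge4}y_s ,
\]
and~\eqref{super} follows again. As $|\mathcal U_n|>3$ for $n\ge6$, we deduce that $\inf_{n\ge6}R_n=\min_{6\le n\le10}R_n>0$.

$(ii)$ \emph{The ratio $M_n/\Lambda_n$ tends to $0$.} For $a<0$ this follows from $\sum f_n<\infty$. Let $a\ge0$, and call a sequence of indices $n\to\infty$ \emph{heavy} if $M_n/\Lambda_n$ stays away from $0$ along it. We have $M_i,M_j\le2S_n=O(\Lambda_n)$. Along a heavy sequence, both $M_i$ and $M_j$ are therefore at least $c\Lambda_n$. So $i$ and $j$ tend to infinity and form heavy sequences as well.

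Suppose that heavy sequences exist, and take the infimum over them of $\liminf R_n$. It is finite, because $R_nM_n\le2f_n=O(\Lambda_n)$. It is positive by~$(i)$, and at least twice itself by~\eqref{super}. This is absurd.

$(iii)$ \emph{Exponential decay.} Choose $N$ so that $M_s\le\Lambda_s/8$ and $\Lambda_s\le2\Lambda_n$ whenever $n\ge s\ge N$. Next choose $N'\ge2N$ and $\delta>0$ so that $M_s\Lambda_{n-s}/\Lambda_n^2\le1-\delta$ for $s<N$ and $n>N'$. This is possible for $a<0$ too, since $M_s<\Lambda_\infty$ by Lemma~\ref{sum-lem}. Take $c>0$ with $e^{cN'}\le2$ and $(1-\delta)e^{cN}\le1$.

The bound $M_n\le\frac14\Lambda_ne^{-cn}$ holds for $N\le n\le N'$. It extends to $n>N'$ by induction: use the choice of $N$ when $i\ge N$, and that of $N'$ when $i<N$. The bound on $d_n$ follows from Lemmas~\ref{rec-lem} and~\ref{sum-lem}. Finally, if $b$ were $1$, then $p_n\le\max_T\PP(T)^{k-1}$ would be exponentially small, a contradiction.
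\end{proof}

\section{Above the Uniform Model: Analysis of the Singularity}\label{bal-sec}

In this section $\beta>-3/2$, that is, $a>-1/2$. For $\Re t>0$, set
\[
F(t)=\sum f_ne^{-nt},\qquad m(t)=-F'(t),\qquad D(t)=\sum d_ne^{-nt}.
\]
By Lemma~\ref{max-lem}, $D$ and its derivatives are bounded. The recurrence becomes
\begin{equation}\label{gf}
\sum\Lambda_nf_ne^{-nt}=F(t)^2-D(t).
\end{equation}
In general this equation is neither algebraic nor differential. We examine in turn the order of growth of $F$ at $0$, the number of dominant singularities, and their type.

The function $\Lambda(x)=\lambda(x)^k$ increases on $[1,\infty)$ from $\Lambda(1)=0$. Put
\[
L(x)=x\Lambda'(x),\qquad \gamma=ka\ \hbox{ if }a\ge0,\qquad\gamma=a\ \hbox{ if }a<0.
\]
Stirling's formula, applied to~\eqref{lam} and its derivatives, gives the following facts. We have $\lambda'(n)\sim2w_n/\binom{2a}a$. The function $L$ is regularly varying of index $\gamma>-1/2$, it is $O(\Lambda)$ at infinity, and
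\[
\frac{\Lambda(ux)-\Lambda(x)}{L(x)}\longrightarrow\ell(u):=\int_1^ur^{\gamma-1}\,dr\qquad(x\to\infty).
\]
Both $xL(x)^2$ and $xL(x)^2/\Lambda(x)$ are regularly varying of positive index. If $a\le0$, then $\Lambda$ is eventually concave. We shall use Potter's bounds~\cite[Th.~1.5.6]{BGT}: for each $\eps>0$, the ratio $L(ux)/L(x)$ is $O(u^{\gamma-\eps}+u^{\gamma+\eps})$, uniformly for $x,ux\ge1$.

\subsection{Order}
By Lemma~\ref{sum-lem}, the equation $\Lambda(x)=2F(t)$ defines a function $x=x(t)$ of $t>0$, which increases to infinity as $t$ decreases to $0$.

\begin{lemma}\label{real-lem}
As $t\to0^+$, one has
\[
x(t)\asymp t^{-1},\qquad m(t)\asymp t^{-1}L(1/t),\qquad F''(t)=O(t^{-2}L(1/t)).
\]
\end{lemma}

\begin{proof}
The last estimate follows from the second, as $F''(t)\le2m(t/2)/t$. If $a>0$, Lemma~\ref{sum-lem} gives $F(t)\asymp t^{-\gamma}$, and convexity gives $m(t)\asymp t^{-\gamma-1}$. Assume now that $a\le0$. We take $x$ as the variable, so that
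\begin{equation}\label{dm}
\frac{dm}{dx}=\frac{F''\,L(x)}{2xm}.
\end{equation}

$(i)$ \emph{Lower bound.} Choose $N$ so that $\Lambda$ is concave on $[N,\infty)$ and $M_n\le\Lambda_{n+1}-\Lambda_n$ for $n>N$. Let $\tilde m=\sum_{n>N}nf_ne^{-nt}$. Multiply the identity
\[
n\Lambda_nf_n=2\sum_{i+j=n}f_i\,jf_j-nd_n
\]
by $e^{-nt}$ and sum over $n>N$. The pairs with $j>N$ contribute $2F\tilde m$. For $n=2j$, we have $nd_n\le M_j\,jf_j$; when $j\le N$, this is absorbed by the unused term $2jf_j^2$. Therefore
\[
\sum_{n>N}\Lambda_{n+1}\,nf_ne^{-nt}\ \ge\ \sum_{n>N}(\Lambda_n+M_n)\,nf_ne^{-nt}\ \ge\ \Lambda(x)\,\tilde m .
\]
Jensen's inequality yields $-\tilde m'\ge(x-1)\tilde m$. Hence $F''\ge cxm$ for small $t$. Integrating~\eqref{dm}, we get $m\ge cxL(x)$, and in particular $x=o(m^2)$.

$(ii)$ \emph{Upper bound.} The first two derivatives of~\eqref{gf} combine into
\[
\sum(n-x)\bigl(\Lambda_n-\Lambda(x)\bigr)\,nf_ne^{-nt}=2m^2-D''-xD'=(2+o(1))\,m^2.
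\]
For any $K>1$ and all $n$, monotonicity gives
\[
(n-x)(\Lambda_n-\Lambda(x))\ge(n-Kx)(\Lambda(Kx)-\Lambda(x)).
\]
Thus $F''\le Kxm+(2+o(1))\,m^2/(\ell(K)L(x))$. Since $\gamma>-1/2$, we can fix $K$ and $\kappa$ with $1/\ell(K)<\kappa<1+\gamma$. For large $x$, equation~\eqref{dm} now gives
\[
\frac d{dx}\bigl(x^{-\kappa}m\bigr)\le\frac K2\,x^{-\kappa}L(x).
\]
The right side has index greater than $-1$, so $m=O(xL(x))$.

Finally, $d(1/x)/dt=2m/(xL(x))\asymp1$, whence $x\asymp1/t$.
\end{proof}

It follows that, for some $K>1$ and all large $X$,
\begin{equation}\label{block}
\sum_{n\le X}nf_n\le CXL(X),\qquad\sum_{X/K<n\le X}f_n\ge cL(X).
\end{equation}
Indeed, the first sum is at most $e\,m(1/X)$. This bound shows that the indices outside $(\eps/t,1/(\eps t)]$ contribute at most half of $m(t)$ when $\eps$ is small, which gives the second.

\subsection{Number}
We next bound $F$ away from the real axis. There is a positive measure $\mu$ on $[0,\infty)$ such that
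\[
\frac1{\Lambda(x)}=\int e^{-xs}\,\mu(ds)\qquad(x>1).
\]
Indeed, \eqref{lam} gives $1/\lambda(x)=\frac{|a|}2\sum_j(\E B^{x-1})^j$. Here $B$ has the law $\mathrm{Beta}(1+a,a)$ and $j\ge1$ if $a>0$, while $B$ has the law $\mathrm{Beta}(1+2a,-a)$ and $j\ge0$ if $a<0$. So $1/\lambda$ is completely monotone, also in the limit $a=0$, and Bernstein's theorem applies to its $k$th power. The recurrence now takes the form
\begin{equation}\label{volt}
F(t)=h(t)+\int F(t+s)^2\,\mu(ds),\qquad h(t)=f_1e^{-t}-\sum_{n\ge2}\frac{d_n}{\Lambda_n}e^{-nt},
\end{equation}
where $h$ and its derivatives are bounded for $\Re t\ge0$.

In this subsection, $L$ and $\Lambda$ without an argument are evaluated at $1/\tau$. As $\tau\to0$, and for $j=1,2$,
\begin{equation}\label{mu}
\mu[0,\tau]\le\frac C\Lambda,\qquad\mu(\tau,2\tau]\asymp\frac L{\Lambda^2},\qquad
\int_{s>\tau/2}\bigl|(F^2)^{(j)}(s)\bigr|\,\mu(ds)\le\frac{CL^2}{\tau^j\Lambda}.
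\end{equation}
The first estimate is immediate. The Laplace transform of $s\,\mu(ds)$ is $\Lambda'(x)/\Lambda(x)^2$, which has index $-1-|\gamma|$. Karamata's Tauberian theorem~\cite[\S1.7]{BGT} thus gives $\int_0^\tau s\,\mu(ds)\sim\tau L/(\Lambda^2\Gamma(2+|\gamma|))$, and the second estimate follows. For the third, sum over dyadic intervals with Lemma~\ref{real-lem}, recalling that $xL(x)^2/\Lambda(x)$ has positive index. Large values of $s$ contribute $O(1)$, because the integrand is $O(e^{-2s})$ there.

\begin{lemma}\label{cx-lem}
There is $\tau_0>0$ such that, with $\tau=\min(|\omega|,\tau_0)$,
\[
|F''(t+i\omega)|\le C\tau^{-2}L(1/\tau)\qquad(t>0,\ 0<|\omega|\le\pi).
\]
\end{lemma}

\begin{proof}
$(i)$ \emph{A majorant.} The function $h$ need not be positive, so we treat the first terms of $F$ separately. Let $N=\lfloor\tau^{-1/2}\rfloor$, and write $F=P+Q$, where $P$ collects the terms with $n\le N$. Put $H(t)=P(t)+|Q(t+i\omega)|$, so that $|F(t+i\omega)|\le H(t)\le F(t)$.

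Up to an error $O(e^{-cN})$, the function $Q$ is the $\mu$-integral, as in~\eqref{volt}, of $2PQ+Q^2$ plus the part of $P^2$ with exponents $n>N$. That part has nonnegative coefficients. The triangle inequality therefore gives
\begin{equation}\label{sub}
(F-H)(t)\ge\int(F^2-H^2)(t+s)\,\mu(ds)-Ce^{-cN}.
\end{equation}

$(ii)$ \emph{A margin.} We claim that $F-H\ge\eta L$ on $[\tau,3\tau]$, where $\eta=c$ if $|\omega|=\tau$, and $\eta=c\tau^3/\Lambda$ if $|\omega|>\tau$. Here $c$ is small and independent of $\tau_0$. We have
\[
(F-H)(t)=\min_\alpha\sum_{n>N}f_ne^{-nt}\bigl(1-\cos(n\omega-\alpha)\bigr).
\]
If $|\omega|=\tau$, use the blocks of~\eqref{block} with $X=1/\tau$ and $X=1/(2K\tau)$. On one of them, all the angles $n\omega-\alpha$ are at least $1/(4K)$ away from $2\pi\mathbb Z$.

If $|\omega|>\tau$, choose $n$ in the first block with $f_n\ge c\tau L$. Then $f_{n+1}\ge2f_1f_n/\Lambda_{n+1}$, and one of the two corresponding angles is at least $\tau/2$ away from $2\pi\mathbb Z$. This proves the claim.

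$(iii)$ \emph{Comparison with a shift.} Let $\sigma=\delta\eta\tau$ with $\delta$ small, and $F_\sigma(t)=F(t+\sigma)$. By Lemma~\ref{real-lem}, on $[\tau,3\tau]$ we have $F_\sigma-H\ge\eta L/2$, hence $F_\sigma^2-H^2\ge c\eta L\Lambda$. Suppose that $F_\sigma-H$ vanishes somewhere in $(0,\tau)$, and let $t$ be its largest zero there. From~\eqref{volt} and~\eqref{sub},
\[
0\ge\int(F_\sigma^2-H^2)(t+s)\,\mu(ds)-C\sigma-Ce^{-cN}.
\]
The integrand is nonnegative for $t+s\le3\tau$, and at least $c\eta L\Lambda$ for $\tau<s\le2\tau$. For $t+s>3\tau$, it is at least $-\sigma|(F^2)'(s)|$. By~\eqref{mu} and $\tau=O(L^2/\Lambda)$, we get
\[
0\ge(c-C\delta)\,\eta L^2/\Lambda-Ce^{-cN}.
\]
This is false if we fix first $\delta$ and then $\tau_0$ small enough, since $\eta L^2/\Lambda$ is at least a fixed power of $\tau$.

So $H\le F_\sigma$ on $(0,3\tau]$, and consequently $H\le F(\sigma)$ on $(0,\infty)$. With $\tau_0$ now fixed, $\sigma\asymp\tau$. Setting $X=x(\sigma)\asymp1/\tau$, we have shown that
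\[
2|F(t+i\omega)|\le\Lambda(X)\qquad(t>0).
\]

$(iv)$ \emph{Derivatives.} For $t\ge\tau/2$, Lemma~\ref{real-lem} bounds $|F^{(j)}(t+i\omega)|$ by $C\tau^{-j}L$, for $j=1,2$. Given $0<t_1<\tau/2$, let
\[
Y_j=\max_{t_1\le t\le\tau}e^{2Xt}\,|F^{(j)}(t+i\omega)|.
\]
We show that $Y_j\le C\tau^{-j}L$ uniformly in $t_1$, first for $j=1$ and then for $j=2$. We may assume that the maximum is attained at some $t\le\tau/2$. Differentiate~\eqref{volt} $j$ times at $t+i\omega$.

By~\eqref{mu}, the term $h^{(j)}$ and the range $s>\tau/2$ contribute $O(\tau^{-j}L^2/\Lambda)$. When $j=2$, so does the term $2F'^2$ on $s\le\tau/2$, by the bound on $Y_1$. The remaining term $2FF^{(j)}$ has modulus at most $\Lambda(X)Y_je^{-2X(t+s)}$. Hence
\[
Y_j\le\frac{\Lambda(X)}{\Lambda(2X)}\,Y_j+\frac{CL^2}{\tau^j\Lambda}.
\]
Since $1-\Lambda(X)/\Lambda(2X)\asymp L/\Lambda$, the proof is complete.
\end{proof}

\subsection{Type}
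To magnify the singularity, put
\[
G_X(s)=\frac{F(s/X)-\Lambda(X)/2}{L(X)}\qquad(\Re s>0).
\]

\begin{lemma}\label{lim-lem}
Every sequence $X\to\infty$ has a subsequence along which $G_X$ converges locally uniformly. Each limit $G$ satisfies, for a positive measure $\nu$ on $(0,\infty)$ and uniformly in $s>0$,
\begin{gather}
-G'(s)=\int e^{-su}\,\nu(du)\asymp s^{-1-\gamma},\label{prof1}\\
\int\ell(u)\,e^{-su}\,\nu(du)=-2G(s)G'(s).\label{prof2}
\end{gather}
\end{lemma}

\begin{proof}
The function $-G_X'$ is the Laplace transform of the measure $\nu_X$ that has mass $nf_n/(XL(X))$ at $n/X$. By Lemma~\ref{real-lem}, $G_X(1)$ is bounded and $G_X'$ is locally bounded. Along a subsequence, $G_X$ thus converges locally uniformly and $\nu_X$ converges vaguely. Differentiating~\eqref{gf} and dividing by $XL(X)^2$, which tends to infinity, we get
\[
\int\frac{\Lambda(uX)-\Lambda(X)}{L(X)}\,e^{-su}\,\nu_X(du)=-2G_X(s)G_X'(s)+o(1).
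\]
By~\eqref{block} and Potter's bounds, for $1/X\le u\le1$ we have $\nu_X[0,u]=O(u^{1+\gamma-\eps})$, while the fraction is $O(u^{\min(\gamma,0)-\eps})$. Both grow at most polynomially for $u\ge1$. As $1+2\gamma>0$, we may pass to the limit. The two-sided estimate in~\eqref{prof1} comes from Lemma~\ref{real-lem}.
\end{proof}

When $\gamma>0$, equation~\eqref{prof2} shows that $G+1/(2\gamma)$ is $O(s^{-\gamma})$. Integrating~\eqref{prof1} and~\eqref{prof2} from $s$ to infinity then gives
\begin{equation}\label{prof3}
G+\frac1{2\gamma}=\int e^{-su}\,\frac{\nu(du)}u,\qquad
\Bigl(G+\frac1{2\gamma}\Bigr)^2=\frac1\gamma\int u^\gamma e^{-su}\,\frac{\nu(du)}u .
\end{equation}

To identify $\nu$, we adapt the frequency criteria of Popov~\cite{Po} and Zames~\cite{Za} from control theory. A \emph{multiplier} will be a function $A(\omega)$ that is holomorphic and of polynomial growth in a strip around $\mathbb R$, with $A(-\omega)=\overline{A(\omega)}$ on $\mathbb R$. It defines an operator, also written $A$, that multiplies $e^{i\omega\xi}$ by $A(\omega)$. This operator is a power of $1-d^2/d\xi^2$ followed by convolution with an exponentially decaying real kernel. Call a real function \emph{tame} if it and each of its derivatives are bounded on $\mathbb R$.

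\begin{lemma}\label{freq-lem}
Let $A,B$ be multipliers with $\Re(A\overline B)>0$ on $\mathbb R\setminus\{0\}$. Let $y$ be tame, with $(Ay)(By)\le(\Pi(y))'$ for some polynomial $\Pi$. If no nonzero constant is a locally uniform limit of translates of $y$, then $y=0$.
\end{lemma}

\begin{proof}
Let $y_R$ be $y$ times a smooth cutoff that equals $1$ on $[-R,R]$ and $0$ outside $[-R-1,R+1]$, with derivatives bounded independently of $R$. Put $I_R=\int(Ay_R)(By_R)$. Since the kernels decay exponentially, $I_R$ differs from $\int_{-R}^R(Ay)(By)$ by at most
\[
C\sum_{j\le J}\int e^{-c\,||\xi|-R|}\,|y^{(j)}(\xi)|\,d\xi,
\]
for some fixed $J$. Hence $I_R$ is bounded above. Moreover, $\limsup I_R\le0$ if $y$ and its derivatives vanish at $\pm\infty$.

Let $g$ be a Schwartz function whose Fourier transform has compact support away from $0$. Plancherel's formula gives $\|g*y_R\|_2^2\le C_gI_R$. So $g*y$ is square integrable and, being uniformly continuous, vanishes at $\pm\infty$. Any limit of translates of $y$ towards $\pm\infty$ therefore has its Fourier transform supported at $0$. Such a limit is a bounded polynomial, hence a constant, hence $0$.

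Thus $y$ and its derivatives vanish at $\pm\infty$, and $\limsup I_R\le0$. It follows that $g*y=0$ for every such $g$. So $y$ is constant, and $y=0$.
\end{proof}

\begin{lemma}\label{type-lem}
If $\gamma\le20$, then \eqref{prof1} and \eqref{prof2} force $\nu(du)=\frac12\binom{2\gamma}\gamma u^\gamma\,du$.
\end{lemma}

\begin{proof}
Write $s=e^{-\xi}$ and, for $\alpha>0$,
\[
U_\alpha(\xi)=\int(su)^\alpha e^{-su}\,u^{-1-\gamma}\nu(du).
\]
By~\eqref{prof1}, the image $U$ of $u^{-1-\gamma}\nu(du)$ under the logarithm gives bounded mass to unit intervals. The function $U_\alpha$ is the convolution of $U$ with a Schwartz function whose Fourier transform is $\Gamma(\alpha+i\omega)$. So $U_\alpha$ and $\partial_\alpha U_\alpha$ are tame. Also, $U_{1+\gamma}\ge c$.

$(i)$ \emph{The case $\gamma=0$.} Put $y=2G-\xi-\psi(1)$, so that $U_1=(1+y')/2$. With $Y(\omega)=\psi(1+i\omega)-\psi(1)$, equation~\eqref{prof2} reads $YU_1=yU_1$. Hence $y$ is tame and $Yy'=y+yy'$. This equation passes to limits of translates, and $0$ is its only constant solution.

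Take $A=1$ and $B=1-i\omega Y$. Then $\Re B=1+\omega\Im\psi(1+i\omega)>0$, and $(Ay)(By)=-(y^3/3)'$. Lemma~\ref{freq-lem} gives $y=0$, that is, $\nu(du)=\frac12du$.

$(ii)$ \emph{Reduction when $\gamma\ne0$.} Let $C_\gamma=\Gamma(2\gamma)/\Gamma(\gamma)>0$, and define $v$ by
\[
G(s)+\frac1{2\gamma}=\frac{C_\gamma}\gamma\,s^{-\gamma}v(\xi).
\]
Equations~\eqref{prof1} and~\eqref{prof2} become
\[
U_{1+\gamma}=C_\gamma(v'+\gamma v),\qquad
U_{1+2\gamma}=2C_\gamma vU_{1+\gamma}=C_\gamma^2\bigl((v^2)'+2\gamma v^2\bigr).
\]
So $v$ is positive and tame, and $0$ is not a limit of its translates. Taking Fourier transforms of tempered distributions, we find
\begin{equation}\label{Z}
Zv=v^2,\qquad
Z(\omega)=\frac{\Gamma(\gamma)\,\Gamma(2\gamma+i\omega)}{\Gamma(2\gamma)\,\Gamma(\gamma+i\omega)}
=\prod_{j\ge0}\frac{1+i\omega/(\gamma+j)}{1+i\omega/(2\gamma+j)}.
\end{equation}
As $Z(0)=1$, no nonzero constant is a limit of translates of $y=v-1$. The lemma is equivalent to $y=0$, so it remains to find suitable $A$ and $B$.

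By symmetry, we only consider $\omega>0$. Let $\vartheta(x)=\arg(x+i\omega)\in(0,\pi)$, and
\[
\Theta(r)=\sum_{j\ge0}\bigl(\vartheta(\gamma+j)-\vartheta(\gamma+r+j)\bigr).
\]
The function $\Theta$ is increasing, $\Theta(0)=0$, and $\varphi=\Theta(\gamma)$ is an argument of $Z(\omega)$.

$(iii)$ \emph{The case $\gamma\le2$.} If $0<\gamma\le2$, then $0<\varphi\le\Theta(2)=\vartheta(\gamma)+\vartheta(\gamma+1)<\pi$. If $\gamma<0$, then $0>\varphi>\Theta(-1)=-\vartheta(\gamma-1)>-\pi$. So $\gamma\omega\Im Z>0$ in both cases. Take $A=i\gamma\omega$ and $B=Z$, for which $(Ay)(By)=\gamma(y^2+y^3/3)'$.

$(iv)$ \emph{An upper bound when $\gamma>2$.} We show that $V=\sup v$ is less than $1.45$. By~\eqref{prof3}, the function $\Phi(s)=s^{-\gamma}v(\xi)$ is log-convex and satisfies
\[
\Phi(s)=\frac{C_\gamma}{\Gamma(\gamma)}\int_0^\infty\Phi(s+r)^2\,r^{\gamma-1}\,dr.
\]
Both properties are preserved when $v$ is translated. Choose translates with $v(0)\to V$; then $v'(0)\to0$, since $v''$ is bounded. Log-convexity gives
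\[
\Phi(s)\ge v(0)\exp\bigl(-(\gamma+v'(0)/v(0))(s-1)\bigr).
\]
Insert this in the integral, at $s=1/2$. In the limit, $2^\gamma V\ge C_\gamma V^2e^\gamma(2\gamma)^{-\gamma}$. The remainder in Stirling's formula for $\log\Gamma(x)$ lies between $\frac1{12x}-\frac1{360x^3}$ and $\frac1{12x}$. Hence
\[
V\le\Bigl(\frac{4\gamma}e\Bigr)^\gamma\frac{\Gamma(\gamma)}{\Gamma(2\gamma)}
\le\sqrt2\,\exp\Bigl(\frac1{24\gamma}+\frac1{2880\gamma^3}\Bigr)<1.45 .
\]

$(v)$ \emph{The case $2<\gamma\le20$.} Take $A=Z-1$ and $B=Z-2.45$. Then $(Ay)(By)=y^2v(v-1.45)\le0$. We must check that $Z(\omega)$ avoids the closed disc with diameter $[1,2.45]$.

Put $l=\lfloor\gamma\rfloor\ge2$, $\vartheta_j=\vartheta(\gamma+j)$, $r=|Z|$, and $\chi=-\log\cos$. The function $\Theta$ is concave on $[0,\infty)$, and $\Theta(l)=\sum_{j<l}\vartheta_j$. Also, the product in~\eqref{Z} telescopes when $2\gamma$ is replaced by $\gamma+l$ or by $\gamma+l+1$. These two observations give
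\[
\frac l\gamma\,\varphi\le\sum_{j<l}\vartheta_j\le\varphi,\qquad
\sum_{j<l}\chi(\vartheta_j)\le\log r\le\sum_{j\le l}\chi(\vartheta_j).
\]
Suppose that $\varphi<\pi/2$. From $\vartheta_l^2\le\vartheta_0\vartheta_1$ we get $\sum_{j\le l}\vartheta_j^2<\varphi^2$. As $\chi(x)/x^2$ increases, $\log r<\chi(\varphi)$, which means that $\Re Z<1$. If $\pi/2\le\varphi\le3\pi/2$, then $\Re Z\le0$.

For larger $\varphi$, use $\chi(x)\ge x^2/2$ and the Cauchy--Schwarz inequality:
\[
\log r\ge\frac{l\varphi^2}{2\gamma^2}\ge\frac{19}{800}\,\varphi^2 .
\]
If $\varphi\ge2\pi$, this gives $r>2.55$. If $\varphi=2\pi-\delta$ with $0<\delta<\pi/2$, it gives $r\ge2.55(1-0.3\delta)$. We also have $r+2.45/r\ge3.45+\frac{29}{49}(r-2.45)$ by convexity, and $\cos\delta\le1-0.4\delta^2$. Consequently
\[
\frac{\Re(A\overline B)}r=r+\frac{2.45}r-3.45\cos\delta\ \ge\ 0.059-0.46\,\delta+1.38\,\delta^2>0,
\]
since the discriminant is negative.
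\end{proof}

\subsection{The asymptotics of $p_n$}
Cauchy's formula, on the circle of radius $e^{-1/n}$, gives
\[
\frac{f_n}{\Lambda'(n)}=\frac1{2\pi}\int_{-\pi n}^{\pi n}G_n''(1+i\omega)\,e^{1+i\omega}\,d\omega .
\]
By Lemmas~\ref{real-lem} and~\ref{cx-lem} and Potter's bounds, the integrand is $O((1+|\omega|)^{-3/2})$, uniformly in $n$. Pass to a subsequence as in Lemma~\ref{lim-lem}. The Fourier transform $G''(1+i\omega)$ of $ue^{-u}\nu(du)$ is then integrable, so $\nu(du)=u\,g(u)\,du$ with $g$ continuous on $(0,\infty)$. By dominated convergence and Fourier inversion,
\[
f_n/\Lambda'(n)\longrightarrow g(1).
\]
If $\gamma\le20$, Lemma~\ref{type-lem} shows that $g(1)=\frac12\binom{2\gamma}\gamma$ for every subsequence.

For any $\gamma>0$, we still have $g(1)>0$. Indeed, \eqref{prof3} says that $u^\gamma g=\gamma\,g*g$ almost everywhere. The open set $\Omega=\{g>0\}$ is therefore closed under addition. By~\eqref{prof1} with $s\to\infty$, it contains arbitrarily small numbers. Choose an interval $I\subset\Omega\cap(0,1)$, and a point $u\in\Omega$ smaller than the length of $I$. Some $1-ju$, with $j$ a positive integer, lies in $I$, so $1\in\Omega$.

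No subsequence of $f_n/\Lambda'(n)$ can thus tend to $0$ or to infinity. By~\eqref{fdef},
\[
b^np_n\sim k\binom{2\gamma}\gamma\binom{2a}a^{-1}\Bigl(\frac{\lambda_n}{2w_n}\Bigr)^{k-1}\qquad(\gamma\le20),
\]
and the same holds with $\asymp$ for every $\gamma$. Estimating $\lambda_n/w_n$ from~\eqref{lam} gives our first theorem.

\begin{theorem}\label{thm1}
Let $k\ge2$, $\beta>-3/2$, and $a=\beta+1$. There is $b=b(\beta,k)>1$ such that the probability that $k$ independent beta-splitting trees of size $n$ are isomorphic satisfies
\[
p_n\sim b^{-n}\times
\begin{cases}
k\,\bigl(|\Gamma(a)|\,n^{-\beta}\bigr)^{k-1}&\hbox{if }-3/2<\beta<-1,\\[1mm]
k\,(n\log n)^{k-1}&\hbox{if }\beta=-1,\\[1mm]
k\binom{2ka}{ka}\binom{2a}{a}^{-k}(n/a)^{k-1}&\hbox{if }\beta>-1\hbox{ and }ka\le20.
\end{cases}
\]
For every $\beta>-1$ and every $k\ge2$, one has $p_n\asymp n^{k-1}b^{-n}$.
\end{theorem}

\section{Below the Uniform Model: a Stretched Exponential}\label{unb-sec}

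Now let $-2<\beta<-3/2$, and put $\theta=-a\in(\frac12,1)$. For $n\ge2$, formula~\eqref{lam} reads
\[
\lambda_n=\frac2\theta(1+\eps_n),\qquad\eps_n=c_0\frac{\Gamma(n-2\theta)}{\Gamma(n-\theta)},\qquad c_0=-\frac{\Gamma(1-\theta)}{\Gamma(1-2\theta)}>0 .
\]
Set $1+\eta_n=(1+\eps_n)^k$. Both $\eps_n$ and $\eta_n$ are positive and decreasing, and $\eta_n=kc_0n^{-\theta}+O(n^{-2\theta})$. By Lemma~\ref{sum-lem}, the numbers $\pi_n=2f_n/\Lambda_\infty$ form a probability distribution. The recurrence becomes
\begin{equation}\label{pirec}
(1+\eta_n)\,\pi_n=\sideset{}{'}\sum_{i\le n/2}\pi_i\pi_{n-i},
\end{equation}
where the prime means that the term $i=n/2$ carries a factor in $(0,\frac12]$.

\subsection{Moments}
We compare $\pi$ with its analogue for a single tree. This is the law $\PP(S=n)=\theta w_n$, with generating function $1-(1-z)^\theta$ and tail $\PP(S>n)\sim n^{-\theta}/\Gamma(1-\theta)$. The comparison uses monotone iteration, a standard device for recursive distributional equations~\cite{AB}.

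\begin{lemma}\label{mom-lem}
The distribution $\pi$ has a finite fourth moment.
\end{lemma}

\begin{proof}
$(i)$ \emph{A coupling.} A function $\alpha$ with values in $[0,\frac12]$ acts on laws on the positive integers as follows. Add two independent samples, keep the sum $n$ with probability $\alpha(n)$, and otherwise replace it by $1$. Consider
\[
\alpha_0(n)=\frac{\pi_n}{(\pi*\pi)_n}\ \le\ \alpha_1(n)=\frac1{2(1+\eta_n)}\ \le\ \alpha_2(n)=\frac1{2(1+\eps_n)}.
\]
Then $\alpha_0$ fixes $\pi$, and $\alpha_2$ fixes the law of $S$. We couple two such operations by deciding with the same uniform variable.

If two inputs differ with probability $\delta$, their images under $\alpha_0$ differ with probability at most $\delta-\delta^2/2$. So the iterates of $\alpha_0$, started from the constant $1$, converge to $\pi$. Let $W_j$ be the iterates of $\alpha_1$ from the same start; each is a bounded variable. Because $\alpha_1$ and $\alpha_2$ are increasing, the $W_j$ increase stochastically, dominate the iterates of $\alpha_0$, and are dominated by $S$. It is thus enough to bound $\E W_j^4$ uniformly in $j$.

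For $p>1$, let $\Delta(x,y)=(x+y)^p-x^p-y^p$, which increases in each variable. With a tilde denoting an independent copy, the definition of $W_j$ gives
\[
2\,\E\bigl[(1+\eta_{W_j})W_j^p;\,W_j\ge2\bigr]=2\,\E W_{j-1}^p+\E\Delta(W_{j-1},\tilde W_{j-1}).
\]
By stochastic monotonicity, $W=W_j$ therefore satisfies
\begin{equation}\label{momineq}
2\,\E\bigl[\eta_WW^p;\,W\ge2\bigr]\le2+\E\Delta(W,\tilde W).
\end{equation}

$(ii)$ \emph{A moment of order above $\theta$.} For $1<p<1+\theta$, as $x\to\infty$, a beta integral gives
\[
\E\Delta(x,S)=\int_0^\infty p\bigl((x+y)^{p-1}-y^{p-1}\bigr)\PP(S>y)\,dy\sim\frac{p\,\Gamma(\theta-p)}{\Gamma(1-p)}\,x^{p-\theta}.
\]
At $p=2\theta$, the constant equals $2c_0$, which is less than $2kc_0$. For $p$ slightly above $2\theta$, we thus have $2\eta_xx^p-\E\Delta(x,S)\ge cx^{p-\theta}-C$. Replacing $\tilde W$ by $S$ in~\eqref{momineq} gives $\E W^s\le C$, where $s=p-\theta\in(\theta,1)$.

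$(iii)$ \emph{The fourth moment.} Now take $p=4+\theta$. We have $\Delta(x,y)\le C(x^sy^{p-s}+y^sx^{p-s})$, so~\eqref{momineq} gives $\E W^4\le C+C\,\E W^{4+\theta-s}$. As $s>\theta$, this bounds $\E W^4$.
\end{proof}

\subsection{The tail}
Let $\bar\pi$ be the mean of $\pi$, and put
\[
K=\frac{kc_0}{(1-\theta)\,\bar\pi}.
\]

\begin{lemma}\label{tail-lem}
If $0<K'<K$, then $\pi_n=O(\exp(-K'n^{1-\theta}))$.
\end{lemma}

\begin{proof}
Let $B=\sup n^4\pi_n$. For $\delta>0$, put
\[
\phi(x)=\int_0^x\min\bigl(\delta,K'(1-\theta)u^{-\theta}\bigr)\,du,\qquad h_n=n^4e^{\phi(n)}.
\]
The function $\phi$ is subadditive, and $\phi(x)=K'x^{1-\theta}+O(1)$. We prove by induction that $\pi_nh_n\le2B$. Assume this for all indices below $n$. By~\eqref{pirec}, it suffices to have
\begin{equation}\label{step}
\sum_{i\le n/2}\pi_i\,\frac{h_n}{h_{n-i}}\le1+\eta_n .
\end{equation}
For $i\le n^\theta$, we have $h_n/h_{n-i}\le1+K'(1-\theta)in^{-\theta}+O(i^2/n)$. For $n^\theta<i\le n/2$, we have $h_n/h_{n-i}\le16e^{\phi(i)}$, so the $i$th term is at most $32Bi^{-4}$. The left side of~\eqref{step} is therefore at most $1+K'(1-\theta)\bar\pi n^{-\theta}+O(1/n)$, uniformly in $\delta$.

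Thus \eqref{step} holds for $n>N$, where $N$ does not depend on $\delta$. Choosing $\delta$ with $e^{\delta N}\le2$ takes care of $n\le N$.
\end{proof}

\begin{lemma}\label{conv-lem}
The sequence $u_n=\pi_n\exp(Kn^{1-\theta})$ has a finite positive limit.
\end{lemma}

\begin{proof}
Write $z_i=K(n^{1-\theta}-(n-i)^{1-\theta})$. For $i\le n/2$,
\[
z_i\le K(2^{1-\theta}-1)\,i^{1-\theta}\le\tfrac12Ki^{1-\theta},\qquad z_i=K(1-\theta)in^{-\theta}+O(i^2n^{-1-\theta}).
\]
Lemma~\ref{tail-lem}, with $K'=3K/4$, gives $\pi_ie^{z_i}\le Ce^{-Ki^{1-\theta}/4}$. Expanding $e^z=1+z+O(z^2e^z)$, we obtain
\[
\sideset{}{'}\sum_{i\le n/2}\pi_ie^{z_i}=1+kc_0n^{-\theta}+O(n^{-2\theta})=(1+\eta_n)\bigl(1+O(n^{-2\theta})\bigr).
\]
So~\eqref{pirec} takes the form
\begin{equation}\label{avg}
u_n=\bigl(1+O(n^{-2\theta})\bigr)\sum_{i\le n/2}P_n(i)\,u_{n-i},
\end{equation}
where $P_n$ is a probability distribution with $P_n(i)\le Ce^{-Ki^{1-\theta}/4}$ and $P_n(1)\to\pi_1>0$. The errors are summable, because $2\theta>1$. Hence $u_n$ stays between two positive constants.

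Let $\bar u=\limsup u_n$, and choose indices $N\to\infty$ with $u_N\to\bar u$. By~\eqref{avg}, $u_{N-1}\to\bar u$ as well, and then $u_{N-i}\to\bar u$ for each fixed $i$. Given $n>N$, run the Markov chain that starts at $n$ and steps from $j$ to $j-i$ with probability $P_j(i)$. Let $J$ be its first state not exceeding $N$. Iterating~\eqref{avg} gives $u_n\ge(1-CN^{1-2\theta})\,\E u_J$. The chain visits each state at most once, so
\[
\PP(J<N-I)\le C\sum_{i>I}i\,e^{-Ki^{1-\theta}/4}.
\]
Letting $N$ and then $I$ tend to infinity shows that $\liminf u_n\ge\bar u$.
\end{proof}

Since $1-\theta=\beta+2$, Lemma~\ref{conv-lem} and~\eqref{fdef} give our second theorem.

\begin{theorem}\label{thm2}
Let $k\ge2$ and $-2<\beta<-3/2$. There are constants $b>1$ and $A,K>0$, depending on $\beta$ and $k$, such that the probability that $k$ independent beta-splitting trees of size $n$ are isomorphic satisfies
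\[
p_n\sim A\,n^{-k\beta}\exp\bigl(-Kn^{\beta+2}\bigr)\,b^{-n}.
\]
\end{theorem}

\section{The Uniform Model as a Critical Point}\label{end-sec}

Only $\beta=-3/2$ remains. Given Lemma~\ref{max-lem}, the square-root analysis of B\'ona and Flajolet~\cite{BF} carries over to any number of trees.

\begin{proposition}
If $\beta=-3/2$ and $k\ge2$, then $p_n\sim A\,n^{3(k-1)/2}\,b^{-n}$ for some $A>0$.
\end{proposition}

\begin{proof}
Here $\Lambda_n=\Lambda_\infty$ for all $n\ge2$. So $f(z)=\sum f_nz^n$ satisfies
\[
\bigl(\tfrac12\Lambda_\infty-f(z)\bigr)^2=\tfrac14\Lambda_\infty^2-\Lambda_\infty f_1z+\sum d_nz^n .
\]
The right side is analytic beyond the unit circle, by Lemma~\ref{max-lem}. By Lemma~\ref{sum-lem} and $f_1>0$, its only zero in the closed unit disc is $z=1$. The order of this zero is at most $2$, since $\frac12\Lambda_\infty-f(z)\ge f_1(1-z)$ on $(0,1)$. Order $2$ would make $f$ analytic at $1$, contrary to Pringsheim's theorem. The zero is thus simple, and singularity analysis~\cite[Ch.~VI]{FS} gives $f_n\sim Cn^{-3/2}$. Conclude with~\eqref{fdef}.
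\end{proof}

For two trees, the exponent $-\beta$ of Theorem~\ref{thm1} tends to $3/2$ as $\beta$ decreases to $-3/2$. The constant, however, tends to $4\sqrt\pi=7.08\ldots$, whereas its value in the uniform model is $3.17508\ldots$\,.

The order of $b^np_n$ is now known for all $\beta>-2$ and all $k\ge2$. We have not decided whether $b^np_n/n^{k-1}$ converges when $k(\beta+1)>20$. The number $20$ is an artifact of Lemma~\ref{type-lem}, but we expect that some restriction is needed. The linearization $Zy=2y$ of~\eqref{Z} appears numerically to acquire periodic solutions for $\gamma$ near $30$, which suggests oscillations in $\log n$ beyond that point. We have no proof of this. Kozlov~\cite{Ko} established a comparable phenomenon for nonlinear differential equations of high order, whose solutions can obey two-sided power bounds without following a power law.

\end{document}
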